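\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\numberwithin{equation}{section}

\title{The Erd\H os--Neumann-Lara problem for infinite cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{quest}[theorem]{Question}
\newtheorem{tclaim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Seq}{Seq}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\setm}{\setminus}
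\newcommand{\arr}[1]{\overrightarrow{#1}}
\newcommand{\chr}[1]{\chi(#1)}
\newcommand{\dchr}[1]{\arr{\chi}(#1)}
\newcommand{\half}{H_{\oo,\oo}}

\begin{document}

\begin{abstract}
Does every graph of sufficiently large chromatic number have an orientation of uncountable dichromatic number? We prove that this transfinite form of a conjecture of Erd\H os and Neumann-Lara is independent of ZFC. If $V=L$, then every uncountably chromatic graph $G$, of any size, has an orientation with dichromatic number $\chr G$. In another model there are graphs of arbitrarily large chromatic number all of whose orientations have countable dichromatic number. In ZFC, every uncountably chromatic graph has an orientation of infinite dichromatic number. These results settle two problems of D.~T.~Soukup. The first rests on a new diamond principle, valid in $L$ for every countably complete ideal on every set. The same principle shows that the Erd\H os--Galvin--Hajnal conjecture on edge colourings and Galvin's problem on chromatic numbers of subgraphs have positive answers in $L$ for all graphs.
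\end{abstract}

\maketitle

\section{Introduction}

The \emph{dichromatic number} $\chr D$ of a digraph $D$, introduced by V.~Neumann-Lara \cite{nlara}, is the least number of colours with which the vertices can be coloured so that no directed cycle is monochromatic. For an undirected graph $G$ we write $\chr G$ for the chromatic number and put
$$\dchr G=\sup\{\chr D: D\text{ is an orientation of }G\}.$$
Independent sets are acyclic, so $\dchr G\leq \chr G$. P.~Erd\H os and Neumann-Lara \cite{ENL} conjectured a converse for finite values: for every integer $k$ there is an integer $f(k)$ such that $\chr G\geq f(k)$ implies $\dchr G\geq k$. B.~Mohar and H.~Wu \cite{moharwu} proved the analogue for the fractional chromatic number. We are concerned here with infinite values.

\begin{prob}\label{mainprob}
Is there, for every infinite cardinal $\kappa$, a cardinal $f(\kappa)$ such that every graph $G$ with $\chr G\geq f(\kappa)$ has an orientation $D$ with $\chr D\geq\kappa$?
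\end{prob}

This direction was opened by D.~T.~Soukup \cite{soukup}. He found orientations of large dichromatic number for complete graphs, shift graphs and some comparability graphs. For graphs \emph{with $\omg$ vertices} he proved that $\chr G=\omg$ implies $\dchr G=\omg$ under $\diamondsuit^+$, and that this implication consistently fails. These theorems leave open whether $f(\omg)$ exists in any model, and whether it can fail to exist. The difficulty is that an uncountably chromatic graph need not have a small uncountably chromatic subgraph \cite{baum,shelah}. Soukup asked whether $\chr G>2^\oo$ implies $\dchr G>\oo$, and whether it is consistent that $\chr G=\omg$ implies $\dchr G=\omg$ for graphs of all sizes \cite[Problems 6.12 and 6.13]{soukup}. His question on digraphs without short directed cycles has since been answered by A.~Jo\'o \cite{joo}. We answer these two, and with them Problem \ref{mainprob}.

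\begin{theorem}\label{main}\mbox{}
\begin{enumerate}
\item If $V=L$, then every graph $G$ with $\chr G>\oo$ has an orientation $D$ with $\chr D=\chr G$.
\item In ZFC, every graph $G$ with $\chr G>\oo$ has an orientation $D$ with $\chr D\geq\oo$.
\item If ZFC is consistent, then so is ZFC together with the statement that for every cardinal $\mu$ there is a graph $G$ with $\chr G>\mu$ and $\dchr G=\oo$.
\end{enumerate}
\end{theorem}

Thus one can always take $f(\oo)=\omg$, and in $L$ one can take $f(\kappa)=\kappa$ for all uncountable $\kappa$, while consistently $f(\omg)$ does not exist at all.

Our proof of (1) also applies to two older problems. Erd\H os, F.~Galvin and A.~Hajnal \cite{EGH} conjectured that the edges of every graph of chromatic number $\omg$ can be coloured with $\omg$ colours so that, in each countable partition of the vertices, some class spans edges of all colours. Positive consistency results for this conjecture and its higher analogues were obtained by Hajnal and P.~Komj\'ath \cite{simchrom} and by M.~D\v zamonja, Komj\'ath and C.~Morgan \cite{wild}; those known to us restrict the number of vertices. Galvin's problem \cite{galvin}, in the form for subgraphs which need not be induced, asks whether a graph of infinite chromatic number has subgraphs of all smaller infinite chromatic numbers. Komj\'ath \cite{kope} gave a consistent counterexample. S.~Shelah \cite{shelah} derived a positive answer from $V=L$ in special cases, among them graphs of size and chromatic number $\oo_2$.

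\begin{theorem}\label{main2}
Assume $V=L$. Let $\mu$ be an uncountable cardinal and let $\chr G\geq \mu$.
\begin{enumerate}
\item $G$ has a subgraph of chromatic number exactly $\mu$.
\item If $\mu$ is regular, then the edges of $G$ can be coloured with $\mu$ colours so that every partition of the vertices into fewer than $\mu$ classes has a class spanning edges of all colours.
\end{enumerate}
\end{theorem}

Together with \cite{kope}, this shows that Galvin's problem is independent of ZFC.

\medskip

Section \ref{prelimsec} collects the tools we need. In Section \ref{diamondsec} we prove that in $L$ every countably complete ideal carries a kind of diamond sequence. The ideal need not be normal and the underlying set may have singular cardinality. We can therefore apply the principle directly to the ideal of $\kappa$-colourable sets of vertices of any graph. This is done in Section \ref{possec}, which also contains the ZFC result. In Section \ref{negsec} we force the counterexamples. We conclude with some open problems.

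\section{Preliminaries}\label{prelimsec}

Graphs are simple, and digraphs are orientations of graphs. Subgraphs need not be induced; $G[W]$ is the subgraph induced by $W$. A colouring is not assumed to be proper unless we say so. We use the following standard bounds.

\begin{fact}\label{facts}
Let $G=(V,E)$ be a graph and $\nu$ an infinite cardinal.
\begin{enumerate}
\item If $V$ is the union of $\nu$ sets $W$ with $\chr{G[W]}\leq\nu$, then $\chr G\leq \nu$.
\item If $E=E_0\cup E_1$, then $\chr G\leq \chi(V,E_0)\cdot\chi(V,E_1)$.
\item If $V$ has a well order in which each vertex has fewer than $\nu$ earlier neighbours, then $\chr G\leq\nu$. This holds for finite $\nu$ too.
\item If $G$ has an orientation with all out-degrees at most $\nu$, then $\chr G\leq\nu^+$.
\end{enumerate}
\end{fact}

The last item is Fodor's theorem on set mappings \cite{fodor}. The next lemma is a variant of \cite[Lemma 2.1]{soukup}.

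\begin{lemma}\label{fold}
Let $\psi:D_0\to D_1$ be an isomorphism of acyclic digraphs which is the identity on $V(D_0)\cap V(D_1)$. Then $D_0\cup D_1$ is acyclic. It remains acyclic if we add one arc, in either direction, between some $u\in V(D_0)\setm V(D_1)$ and $\psi(u)$.
\end{lemma}

\begin{proof}
Consider the map which is the identity on $V(D_0)$ and $\psi^{-1}$ on $V(D_1)$. It identifies the ends of the new arc and sends every other arc to an arc of $D_0$. A directed cycle would thus give a closed directed walk of positive length in $D_0$.
\end{proof}

\subsection{Set theoretic preliminaries}
Our general reference is \cite{kunen}. An ideal $I$ on $X$ is \emph{proper} if $X\notin I$, and \emph{$\kappa^+$-complete} if it is closed under unions of $\kappa$ sets.

We need only basic facts about $L$, besides GCH. Let $\beta>\oo$ be a limit ordinal. The canonical well order $<_L$ of $L_\beta$ is definable over $L_\beta$ without parameters. Hence the elements definable over $L_\beta$ from a given set of parameters form an elementary submodel. By the condensation lemma, the transitive collapse of an elementary submodel of $L_\beta$ is $L_\gamma$ for a limit ordinal $\gamma\leq\beta$. If $\gamma<\beta$, then the satisfaction relation of $L_\gamma$ is an element of $L_\beta$. We identify formulas with natural numbers.

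For distinct finite sets of ordinals, let $t<^*s$ mean that $\max(s\triangle t)\in s$. This is the lexicographic order of the decreasing enumerations, and it is a well order. For $\delta\in s$ put
$$B(s,\delta)=\delta\cup\{\alpha\in s:\alpha>\delta\}.$$
The following is immediate.

\begin{obs}\label{order} Let $s,t$ be finite sets of ordinals.
\begin{enumerate}
\item If $\delta\in s$ and $t\subseteq B(s,\delta)$, then $t<^*s$.
\item If $t<^*s$ and $\delta=\max(s\triangle t)$, then $t\subseteq B(s,\delta)$.
\item If $\sigma$ is strictly increasing on $t$ and $\sigma(\alpha)\leq\alpha$ for all $\alpha\in t$, then $\sigma[t]\leq^*t$.
\end{enumerate}
\end{obs}

Finally, let $\lambda$ be regular and uncountable. Consider the game in which two players build a decreasing sequence in a poset, one moving at odd stages and the other at even stages, including limits, starting from the trivial condition. The poset is \emph{$\lambda$-strategically closed} if the latter player has a strategy to keep the game going for $\lambda$ steps. Such a poset adds no sequences of ordinals of length less than $\lambda$; see \cite{cummings}.

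\section{A diamond principle for arbitrary ideals}\label{diamondsec}

Let $\Seq(P)$ denote the set of nonempty finite sequences from $P$.

\begin{dfn}
Let $\kappa$ be an infinite cardinal. A \emph{$\kappa$-predictor} on a set $X$ consists of
\begin{enumerate}[(i)]
\item a set $Y\subseteq X$ with a well order $\prec$;
\item for each $x\in Y$, a partition $\mc B_x$ of $\{y\in Y:y\prec x\}$ into finitely many pieces;
\item for each $x\in Y$, a function $g_x:S_x\to\mc P(\kappa)$, where $S_x=\bigcup\{\Seq(P):P\in\mc B_x\}$.
\end{enumerate}
A \emph{challenge} is a pair of functions $f:\Seq(X)\to\mc P(\kappa)$ and $h:\Seq(X)\to[X]^{\leq\kappa}$. The \emph{success set} of the predictor for this challenge is
$$W(f,h)=\{x\in Y: g_x(\bar y)=f(\bar y)\text{ and }x\notin h(\bar y)\text{ for all }\bar y\in S_x\}.$$
\end{dfn}

So a successful point guesses $f$ on each piece of its past, and $h$ cannot produce it from any one piece.

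\begin{theorem}\label{diamond}
Assume $V=L$. Let $\kappa$ be an infinite cardinal and $I$ a proper $\kappa^+$-complete ideal on a set $X$. Then there is a $\kappa$-predictor on $X$ such that $W(f,h)\notin I$ for every challenge $(f,h)$.
\end{theorem}

Three known ideas enter the proof. Covering the past of a point by finitely many elementary submodels is the method of Davies trees; see \cite{plain}. Claim \ref{theory} adapts the usual argument for the solidity of standard parameters in $L$ (see \cite{fine} for this notion), although we use no fine structure. The final diagonalisation is related to Kunen's proof that $\diamondsuit^-$ implies $\diamondsuit$ \cite{kunen}.

\begin{proof}
Suppose not. Call $(\kappa,\lambda,I)$ a counterexample if $\lambda$ is a cardinal and the theorem fails for $\kappa$, $X=\lambda$ and $I$. Fix an uncountable limit cardinal $\theta$ such that $L_\theta$ contains a counterexample. As $V=L$, the set $L_\theta$ is closed under the true power set operation. It therefore contains all predictors and challenges on its elements, and being a counterexample is absolute for $L_\theta$. Let $(\kappa,\lambda,I)$ be the $<_L$-least counterexample. It is definable over $L_\theta$ without parameters.

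For $A\subseteq L_\theta$, let $H(A)$ be the set of elements definable over $L_\theta$ from parameters in $A\cup\kappa$. This is an elementary submodel of $L_\theta$, and every element of $H(A)$ of size at most $\kappa$ is a subset of $H(A)$. Put $M=H(\emptyset)$. Then $|M|=\kappa$ and, by coding finite sequences, each element of $M$ is definable from a single ordinal below $\kappa$. We will show that
\begin{equation}\label{cover}
\lambda=\bigcup(I\cap M).
\end{equation}
This is a contradiction, since $I$ is proper and $\kappa^+$-complete.

Fix $x<\lambda$, and let $s$ be the $<^*$-least finite subset of $\lambda$ with $x\in H(s)$. By minimality $s\cap\kappa=\emptyset$. Using also Observation \ref{order}(1), we get
\begin{equation}\label{notin}
\kappa\subseteq B(s,\delta)\quad\text{and}\quad x\notin H(B(s,\delta))\qquad\text{for all }\delta\in s.
\end{equation}

\begin{tclaim}
There are $Y\subseteq\lambda$ and an injection $r:Y\to[\lambda]^{<\oo}$ such that $r\in M$, $x\in Y$ and $r(x)=s$.
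\end{tclaim}

\begin{proof}
Some formula with parameters in $\kappa$ defines $x$ from $s$. For $t\in[\lambda]^{<\oo}$, let $e(t)$ be the ordinal below $\lambda$ which this formula defines from $t$, if there is one, and $0$ otherwise. The function $e$ is a subset of an element of $L_\theta$, so it lies in $L_\theta$, and hence in $M$. Let $Y$ be its range and let $r(y)$ be the $<^*$-least element of $e^{-1}(y)$. We have $e(s)=x$, and $e(t)=x$ implies $x\in H(t)$. Thus $r(x)=s$.
\end{proof}

Let $K=H(\{x\})$. By the claim, $s\in K$ and so $s\subseteq K$. The next claim is the main step: although $K$ has size $\kappa$, it contains the complete theory of each set $B(s,\delta)$ as an element.

\begin{tclaim}\label{theory}
For each $\delta\in s$, the set
$$T_\delta=\{(\varphi,\bar a):\bar a\in B(s,\delta)^{<\oo},\ L_\theta\models\varphi(\bar a)\}$$
belongs to $K$.
\end{tclaim}

\begin{proof}
Let $\pi:K\to L_\beta$ be the transitive collapse. The set $B=B(s,\delta)$ belongs to $K$, and its image is $B'=B(\pi(s),\pi(\delta))$. Let $N$ consist of the elements definable over $L_\beta$ from parameters in $B'$, and let $\sigma:N\to L_\gamma$ be the transitive collapse. Then $\gamma\leq\beta$, and every element of $L_\gamma$ is definable over $L_\gamma$ from parameters in $\sigma[B']$.

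Suppose that $\gamma=\beta$. Then $\pi(x)$ is definable over $L_\beta$ from the elements of $\sigma[t']$ for some finite $t'\subseteq B'$. Observation \ref{order} gives
$$\sigma[t']\leq^*t'<^*\pi(s).$$
Apply the elementary embedding $\pi^{-1}:L_\beta\to L_\theta$. The set $t=\pi^{-1}(\sigma[t'])$ satisfies $t<^*s$, hence $t\subseteq\lambda$, and $x\in H(t)$. This contradicts the choice of $s$.

So $\gamma<\beta$, and the satisfaction relation of $L_\gamma$ belongs to $L_\beta$. The map $\sigma\uhr B'$ belongs to $L_\beta$ as well, because it is the identity on $\pi(\delta)$ and $B'\setm\pi(\delta)$ is finite. Hence
$$T'=\{(\varphi,\bar a):\bar a\in (B')^{<\oo},\ L_\gamma\models\varphi(\sigma(\bar a))\}\in L_\beta.$$
For each fixed formula $\varphi$ with $n$ free variables, $L_\beta$ satisfies the first order statement
$$\forall\bar a\in (B')^n\ \bigl((\varphi,\bar a)\in T'\leftrightarrow\varphi(\bar a)\bigr).$$
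Applying $\pi^{-1}$ to these statements one at a time, we see that $T_\delta=\pi^{-1}(T')\in K$.
\end{proof}

Order $Y$ by letting $y\prec z$ if and only if $r(y)<^*r(z)$. For $z\in Y$, let $\mc B_z$ consist of the nonempty sets among
$$P_{z,\delta}=\{y\prec z:\max(r(y)\triangle r(z))=\delta\}\qquad(\delta\in r(z)).$$
This determines the sets $S_z$. The order $\prec$ and the map $z\mapsto\mc B_z$ belong to $M$. By Observation \ref{order}(2),
\begin{equation}\label{piece}
r(y)\subseteq B(s,\delta),\text{ and so }y\in H(B(s,\delta)),\qquad\text{for all }y\in P_{x,\delta}.
\end{equation}

Let $(\varphi_m)_{m<\oo}$ be a recursive list of the formulas with four free variables, and let $J=\oo\times\kappa$. Define $\Gamma:J\times S_x\to\mc P(\kappa)$ by
$$\Gamma(i,\bar y)=\{\alpha<\kappa:L_\theta\models\varphi_m(\zeta,i,\bar y,\alpha)\}\qquad\text{for }i=(m,\zeta).$$

\begin{tclaim}
$\Gamma\in K$.
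\end{tclaim}

\begin{proof}
Fix a definition of $r$ from an ordinal $\zeta_0<\kappa$. Let $\bar y=(y_0,\dots,y_n)\in\Seq(P_{x,\delta})$. Since $r$ is injective, we can rewrite $\varphi_m(\zeta,(m,\zeta),\bar y,\alpha)$ as a formula whose parameters are $\zeta_0,\zeta,\alpha$ and the elements of $r(y_0),\dots,r(y_n)$. The new formula depends recursively on $m$ and the sizes of the sets $r(y_k)$. By (\ref{notin}) and (\ref{piece}), its parameters lie in $B(s,\delta)$, so its truth value can be read from $T_\delta$. Thus $\Gamma$ is definable over $L_\theta$ from $x$, $\zeta_0$ and the finitely many sets $T_\delta$, all of which are in $K$.
\end{proof}

Fix a formula, with parameters in $\kappa$, which defines $\Gamma$ from $x$. For $z\in Y$, let $\Gamma_z$ be the function $J\times S_z\to\mc P(\kappa)$ which this formula defines from $z$, if there is one, and the constant function with value $\emptyset$ otherwise. The map $z\mapsto\Gamma_z$ belongs to $M$, and $\Gamma_x=\Gamma$.

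For each $j\in J$, the functions $g_z=\Gamma_z(j,\cdot)$ complete $Y$, $\prec$ and $(\mc B_z)_{z\in Y}$ to a predictor $\Pi_j$. Since we have a counterexample, there is a $<_L$-least challenge $(f_j,h_j)$ for which the success set $W_j$ of $\Pi_j$ is in $I$. The family $(f_j,h_j,W_j)_{j\in J}$ belongs to $M$, and so does each of its terms, as $J\subseteq M$. In particular, there is $i=(m,\zeta)\in J$ such that
$$\alpha\in f_j(\bar y)\iff L_\theta\models\varphi_m(\zeta,j,\bar y,\alpha)$$
for all $j\in J$, $\bar y\in\Seq(\lambda)$ and $\alpha<\kappa$.

We check that $x\in W_i$. Let $\delta\in s$ and $\bar y\in\Seq(P_{x,\delta})$. Taking $j=i$ in the last display gives $\Gamma_x(i,\bar y)=f_i(\bar y)$. By (\ref{piece}), the set $h_i(\bar y)$ belongs to $H(B(s,\delta))$. It has size at most $\kappa$, so it is a subset of this model, and (\ref{notin}) gives $x\notin h_i(\bar y)$. Hence $x\in W_i\in I\cap M$. As $x$ was arbitrary, (\ref{cover}) follows.
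\end{proof}

\begin{cor}\label{split}
Assume $V=L$. If $I$ is a proper $\kappa^+$-complete ideal on $X$ containing all singletons, then there are $2^\kappa$ pairwise disjoint subsets of $X$ outside $I$.
\end{cor}

\begin{proof}
Apply the theorem to the challenges in which $f$ is constant and $h$ is constantly $\emptyset$. Two of their success sets can share only the $\prec$-least element of $Y$, which we remove.
\end{proof}

\section{Orientations with large dichromatic number}\label{possec}

\subsection{In the constructible universe}
We treat orientations and edge colourings together. A \emph{$\mu$-labelling} of a graph gives every edge a direction and a colour less than $\mu$. The \emph{half graph} $\half$ has vertices $a_k,b_k$ for $k<\oo$ and edges $a_kb_\ell$ for $k\leq\ell$. A \emph{$\mu$-pattern} is a $\mu$-labelling of $\half$. A set $W$ of vertices in a labelled graph \emph{contains} a pattern if some injection of the vertices of $\half$ into $W$ sends each edge to an edge of the same direction and colour.

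Since $\half$ has a $4$-cycle, a set containing all $\mu$-patterns spans a directed $4$-cycle. It also spans edges of all $\mu$ colours. Orientations of the half graph were used in this way in \cite{soukup} for graphs of size $\omg$.

\begin{theorem}\label{succ}
Assume $V=L$. Let $\kappa$ be infinite and let $G=(V,E)$ satisfy $\chr G>\kappa$. Then $G$ has a spanning subgraph $G'$ with a $\kappa^+$-labelling such that
\begin{enumerate}
\item in some well order of $V$, each vertex has at most $\kappa$ earlier neighbours in $G'$;
\item every partition of $V$ into $\kappa$ classes has a class containing all $\kappa^+$-patterns.
\end{enumerate}
In particular, $\chr{G'}=\kappa^+$.
\end{theorem}

\begin{proof}
The ideal $I=\{W\subseteq V:\chr{G[W]}\leq\kappa\}$ is proper and $\kappa^+$-complete. Take a predictor for $I$ from Theorem \ref{diamond}. There are $2^\kappa$ many $\kappa^+$-patterns. So we may regard the values of each $g_x$, and of the first function of a challenge, as triples $(i,Q,\varepsilon)$, where $i<\kappa$, $Q$ is a $\kappa^+$-pattern and $\varepsilon<2$.

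Given a pattern $Q$ and $\bar y=(y_0,\dots,y_\ell)$, say that a vertex $w$ \emph{fits} $(Q,\bar y)$ if, for each $k\leq\ell$, the pair $y_kw$ is an edge of $G'$ with the direction and colour that $a_kb_\ell$ has in $Q$.

We now define $G'$ and its labelling. For $x\in Y$, $P\in\mc B_x$ and $i<\kappa$, let
$$N(x,P,i)=\{y\in P: xy\in E\text{ and the first coordinate of }g_x(\langle y\rangle)\text{ is }i\}.$$
Suppose that there is an injective $\bar y\in\Seq(N(x,P,i))$ such that $g_x(\bar y)$ has the form $(i,Q,1)$. Then select one such $\bar y$, put the edges between $x$ and its terms into $G'$, and label them so that $x$ fits $(Q,\bar y)$. There are no other edges in $G'$. An edge is considered only at its $\prec$-larger end $x$, and for fixed $x$ the sets $N(x,P,i)$ are disjoint. So the instructions do not conflict. Property (1) is witnessed by any well order extending $\prec$.

Suppose that (2) fails for $c:V\to\kappa$, and let $Q_i$ be a pattern not contained in $c^{-1}(i)$. For $\bar y\in\Seq(V)$ put $i=c(y_0)$ and
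$$Z(\bar y)=\{w\in c^{-1}(i):w\text{ fits }(Q_i,\bar y)\}.$$
If $Z(\bar y)$ is countable, let $f(\bar y)=(i,Q_i,1)$ and $h(\bar y)=Z(\bar y)$. Otherwise let $f(\bar y)=(i,Q_i,0)$ and $h(\bar y)=\emptyset$. Then $W=W(f,h)\notin I$.

\begin{tclaim}
In $G$, every $x\in W$ has only finitely many neighbours $y\prec x$ with $c(y)=c(x)$.
\end{tclaim}

\begin{proof}
Let $i=c(x)$. If the claim fails, some $P\in\mc B_x$ contains distinct neighbours $y_0,y_1,\dots$ of $x$ of colour $i$. They lie in $N(x,P,i)$, because $g_x$ agrees with $f$. If all the sets $Z(y_0,\dots,y_\ell)$ were uncountable, we could choose distinct vertices $w_\ell\in Z(y_0,\dots,y_\ell)\setm\{y_k:k<\oo\}$ and obtain a copy of $Q_i$ in $c^{-1}(i)$. Hence $g_x(y_0,\dots,y_\ell)=(i,Q_i,1)$ for some $\ell$.

It follows that some sequence $\bar z$ was selected for $(x,P,i)$. Since $g_x(\bar z)=f(\bar z)$, this value is $(i,Q_i,1)$, and $x$ was made to fit $(Q_i,\bar z)$. But then $x\in Z(\bar z)=h(\bar z)$, contrary to $x\in W$.
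\end{proof}

By the claim and Fact \ref{facts}, each $G[W\cap c^{-1}(i)]$ is countably chromatic. So $W\in I$, a contradiction. Finally, (1) gives $\chr{G'}\leq\kappa^+$ and (2) gives $\chr{G'}>\kappa$.
\end{proof}

We next extend this to limit cardinals.

\begin{theorem}\label{all}
Assume $V=L$, and let $\oo<\mu\leq\chr G$. Then $G$ has a spanning subgraph $G'$ with $\chr{G'}=\mu$ and a $\mu$-labelling of $G'$ such that, for all infinite $\kappa<\mu$, every partition of the vertices into $\kappa$ classes has a class containing all $\kappa^+$-patterns.

If $\mu$ is regular, then every partition into fewer than $\mu$ classes has a class containing all $\mu$-patterns.
\end{theorem}

\begin{proof}
For successor $\mu$ this is Theorem \ref{succ}. Let $\mu$ be a limit cardinal, and let $(\kappa_\alpha)_{\alpha<\cf(\mu)}$ be a strictly increasing sequence of infinite cardinals with supremum $\mu$. It suffices to find edge-disjoint labelled subgraphs $G_\alpha$, satisfying the conclusion of Theorem \ref{succ} for $\kappa_\alpha$, whose union $G'$ has $\chr{G'}\leq\mu$.

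If $\chr G>\mu$, apply Corollary \ref{split} to the ideal of $\mu$-colourable sets. We obtain disjoint sets $V_\alpha$ with $\chr{G[V_\alpha]}>\mu$, and we choose the edges of $G_\alpha$ inside $V_\alpha$. Then $\chr{G'}=\sup_\alpha\kappa_\alpha^+=\mu$.

If $\chr G=\mu$, the upper bound is automatic and we choose the $G_\alpha$ recursively. By Theorem \ref{succ}(1), the graph $\bigcup_{\beta<\alpha}G_\beta$ has an orientation with out-degrees at most $\kappa_\alpha$. Its chromatic number is therefore at most $\kappa_\alpha^+<\mu$. By Fact \ref{facts}(2), deleting its edges from $G$ leaves a graph of chromatic number $\mu$, in which we find $G_\alpha$.

For the last assertion, let $\mu$ be regular and suppose that each of fewer than $\mu$ classes omits a $\mu$-pattern. Choose an infinite $\kappa<\mu$ above the number of classes and above all colours used in these patterns. This contradicts the first assertion.
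\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(1) and \ref{main2}]
Take $G'$ from Theorem \ref{all} and extend its labelling arbitrarily to $G$. The subgraph $G'$ and the edge colours give Theorem \ref{main2}. If $\mu=\chr G$, the directions give an orientation in which every colouring with fewer than $\chr G$ colours has a monochromatic directed $4$-cycle.
\end{proof}

\subsection{Infinite dichromatic number in ZFC}
When the number of colours is finite, compactness can take the place of guessing. We use the familiar topological device of restricting a continuous surjection of compact spaces to a minimal closed set on which it is still onto.

\begin{theorem}\label{zfc}
If $\dchr G$ is finite, then $\chr G\leq\oo$.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ and $\dchr G\leq k<\oo$. The hypothesis passes to subgraphs. By induction on $|V|$, we may suppose that $\lambda=|V|$ is uncountable and that all subgraphs with fewer than $\lambda$ vertices are countably chromatic.

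A \emph{solution} is a triple $z=(D,c,\lhd)$, where $D$ is an orientation of $G$, $c:V\to k$, and $\lhd$ is a strict linear order of $V$ such that $u\lhd v$ for every arc $uv$ with $c(u)=c(v)$. We write $z\uhr W$ for the restriction of all three coordinates to $W\subseteq V$. The solutions form a closed subset of a product of finite discrete spaces. Every orientation occurs in a solution, because the arcs of an acyclic digraph extend to a linear order. By compactness and Zorn's lemma, there is a minimal closed set $Z$ of solutions in which every orientation occurs.

Let $a\subseteq V$ be finite and $z\in Z$. The set $\{z'\in Z:z'\uhr a\neq z\uhr a\}$ is a closed proper subset of $Z$. So the orientations occurring in it form a closed proper subset of the space of all orientations. Hence there is an orientation $p$ of finitely many edges such that
\begin{equation}\label{forcez}
z'\uhr a=z\uhr a\quad\text{for every }z'\in Z\text{ whose orientation extends }p.
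\end{equation}
Call $W\subseteq V$ \emph{rich} if, for all finite $a\subseteq W$ and all $z\in Z$, there is such a $p$ using only edges of $G[W]$. For each $a$ there are just finitely many possible $z\uhr a$. Closing off under witnesses, we obtain a continuous increasing sequence $(W_\alpha)_{\alpha\leq\lambda}$ of rich sets with $W_0=\emptyset$, $W_\lambda=V$ and $|W_\alpha|<\lambda$ for $\alpha<\lambda$.

\begin{tclaim}
Let $W$ be rich, let $z\in Z$, and let $D$ be an orientation of $G$ agreeing with that of $z$ on $G[W]$. Then some $z'\in Z$ has orientation $D$ and satisfies $z'\uhr W=z\uhr W$.
\end{tclaim}

\begin{proof}
Let $b\subseteq V$ be finite and put $a=b\cap W$. Take $p$ inside $G[W]$ as in (\ref{forcez}). Choose an orientation which extends $p$ and agrees with $D$ on all edges outside $G[W]$, and choose $z'\in Z$ with this orientation. Then $z'\uhr a=z\uhr a$, and so the orientation of $z'$ agrees with $D$ on all of $G[b]$. As $b$ was arbitrary, the claim follows by compactness.
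\end{proof}

We choose $z_\alpha=(D_\alpha,c_\alpha,\lhd_\alpha)\in Z$ for $\alpha\leq\lambda$ so that $z_\beta\uhr W_\alpha=z_\alpha\uhr W_\alpha$ whenever $\alpha<\beta$. The choice of $z_0$ is arbitrary, and at limit stages we use compactness. Given $z_\alpha$, consider all $v\in W_{\alpha+1}\setm W_\alpha$ and $i<k$ such that $v$ has at least two neighbours in $W_\alpha\cap c_\alpha^{-1}(i)$. For each such pair, pick two of these neighbours, say $u\lhd_\alpha u'$, and prescribe the arcs $u'v$ and $vu$. The prescribed edges are distinct and lie outside $G[W_\alpha]$. So the claim provides a suitable $z_{\alpha+1}$ containing all these arcs.

Let $z_\lambda=(D,c,\lhd)$. A vertex $v\in W_{\alpha+1}\setm W_\alpha$ has at most one neighbour of colour $c(v)$ in $W_\alpha$, since otherwise we would have $u\lhd u'\lhd v\lhd u$. Now split $E$ into three parts. The edges whose ends have different colours form a $k$-colourable graph. The edges inside the sets $W_{\alpha+1}\setm W_\alpha$ form a countably chromatic graph by the inductive hypothesis. The remaining edges form a $2$-colourable graph by Fact \ref{facts}(3). Hence $\chr G\leq\oo$.
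\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\chr G>\oo$. By Theorem \ref{zfc} and compactness, for every $k<\oo$ some finite subgraph of $G$ has an orientation of dichromatic number greater than $k$. Deleting finitely many vertices leaves $\chr G$ uncountable, so these subgraphs can be chosen pairwise disjoint. Orient the other edges arbitrarily.
\end{proof}

\section{Graphs whose orientations all have countable dichromatic number}\label{negsec}

We now show that no assumption on $\chr G$ improves the conclusion of Theorem \ref{main}(2) in ZFC.

\begin{theorem}\label{neg}
Let $\lambda=\lambda^{<\lambda}$ be uncountable. There is a $\lambda$-strategically closed, $\lambda^+$-cc poset which adds a graph $G$ of size and chromatic number $\lambda^+$ with $\dchr G=\oo$.
\end{theorem}

The general plan is that of \cite[Theorem 5.3]{soukup}, where the conditions are finite: add a generic graph, then add countable colourings for its orientations one by one. With infinite conditions a new obstacle appears, since a vertex may be joined to vertices of all colours before it is coloured itself. We therefore use colourings of a restricted kind, and let the graph grow only in ways that allow all such colourings to be extended. Restricted colourings with an extension property also appear in constructions of incompact graphs, such as \cite{rinot}.

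Fix $\lambda$ as in the theorem; note that it is regular. The vertex set will be
$$\Omega=\{(a,b):a<b<\lambda^+\}.$$
Think of its elements as intervals, and write $(a',b')\sqsubset(a,b)$ if $a<a'<b'<b$. A \emph{small graph} is a graph on fewer than $\lambda$ elements of $\Omega$ in which adjacent vertices are $\sqsubset$-comparable. A colouring $c=(c^0,c^1):V(A)\to\oo\times\oo$ of a small graph $A$ is \emph{monotone} if
$$c^0(x)\leq c^0(y)\quad\text{for every edge }xy\text{ with }x\sqsubset y.$$
For small graphs, let $B\leq A$ mean that $A$ is an induced subgraph of $B$ and that every monotone colouring of $A$ extends to a monotone colouring of $B$ in which no edge of $E(B)\setm E(A)$ is monochromatic. In particular, $A\leq\emptyset$ says that $A$ has a proper monotone colouring.

The relation $\leq$ is transitive, and it holds if $B$ arises from $A$ by adding an isolated vertex. Call a decreasing sequence \emph{continuous} if each term with a limit index is the union of the earlier ones. The union of a continuous decreasing sequence of length less than $\lambda$ is a lower bound for it, since a colouring can be extended one step at a time.

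\begin{lemma}\label{twins}
Let $A_0,A_1\leq\emptyset$ be small graphs and $R=V(A_0)\cap V(A_1)$. Suppose that
\begin{enumerate}[(i)]
\item $\psi:A_0\to A_1$ is an isomorphism for adjacency and for $\sqsubset$, and is the identity on $R$;
\item if $x\in V(A_0)$ and $x\sqsubset y\in R$, then $x\in R$;
\item $u\in V(A_0)$, $u\sqsubset v=\psi(u)$, and $U=\{x\in V(A_0):x\sqsubseteq u\}$ is disjoint from $R$.
\end{enumerate}
Let $B$ be $A_0\cup A_1$ together with the edge $uv$. Then $B\leq A_0$ and $B\leq A_1$.
\end{lemma}

\begin{proof}
Clearly $B$ is a small graph in which $A_0$ and $A_1$ are induced. By (ii), if an edge of $A_0$ joins $y\in R$ to $x\notin R$, then $y\sqsubset x$. Let $k:V(A_0)\to\oo$ be a proper colouring of $A_0$.

Given a monotone colouring $c$ of $A_0$, extend it by
$$c(\psi(x))=(c^0(x)+1,k(x))\qquad\text{for }x\in V(A_0)\setm R.$$
Edges inside $V(A_1)\setm R$ satisfy monotonicity, and their ends differ in the second coordinate. Along edges from $R$ to $V(A_1)\setm R$, and from $u$ to $v$, the first coordinate strictly increases. So $B\leq A_0$.

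Now let $c$ be a monotone colouring of $A_1$. Permuting the values of $k$, we may suppose that $k(u)\neq c^1(v)$. For $x\in V(A_0)\setm R$ put
$$c(x)=\begin{cases}(0,k(x))&\text{if }x\in U,\\ (c^0(\psi(x))+1,k(x))&\text{otherwise.}\end{cases}$$
Since $U$ is downward closed in $V(A_0)$, edges inside $V(A_0)\setm R$ satisfy monotonicity, and again their ends differ in the second coordinate. By (iii), no edge joins $R$ to $U$. So the first coordinate strictly increases along edges from $R$ to $V(A_0)\setm R$. Finally, $c^0(u)=0\leq c^0(v)$ and $c^1(u)\neq c^1(v)$. Thus $B\leq A_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $\Theta=2^{\lambda^+}$. A \emph{precondition} is a system $p=(A^p,(c^p_\xi)_{\xi\in s^p})$, where $A^p\leq\emptyset$ is a small graph, $s^p\in[\Theta]^{<\lambda}$, and each $c^p_\xi$ is a monotone colouring of $A^p$. Let $q\leq p$ if $A^q\leq A^p$, $s^q\supseteq s^p$, and $c^q_\xi\supseteq c^p_\xi$ for all $\xi\in s^p$. We obtain $p\uhr\xi$ from $p$ by replacing $s^p$ with $s^p\cap\xi$.

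By recursion we define posets $\mb P_\eta$ for $\eta\leq\Theta$, and $\mb P_\eta$-names $\dot T_\eta$ for tournaments on $\Omega$ for $\eta<\Theta$. The poset $\mb P_\eta$ consists of the preconditions $p$ with $s^p\subseteq\eta$ such that, for every $\xi\in s^p$,
\begin{enumerate}
\item[$(*)_\xi$] $p\uhr\xi$ belongs to $\mb P_\xi$ and forces there that no $c^p_\xi$-monochromatic cycle of $A^p$ is directed in $\dot T_\xi$.
\end{enumerate}
Note that $\mb P_\xi\subseteq\mb P_\eta$ and $p\uhr\xi\in\mb P_\xi$ whenever $\xi\leq\eta$ and $p\in\mb P_\eta$. The names will be chosen at the end; the next two claims hold for any choice and any $\eta\leq\Theta$. Following \cite{soukup}, call $p\in\mb P_\eta$ \emph{determined} if, for each $\xi\in s^p$, the condition $p\uhr\xi$ decides the direction in $\dot T_\xi$ of every edge of $A^p$. Write $D^p_\xi$ for the resulting orientation of $A^p$.

\begin{tclaim}\label{basic}\mbox{}
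\begin{enumerate}[(a)]
\item For $x\in\Omega$ and $\xi<\eta$, the conditions with $x\in V(A^p)$ and $\xi\in s^p$ are dense in $\mb P_\eta$.
\item The coordinatewise union of a continuous decreasing sequence in $\mb P_\eta$ of length less than $\lambda$ is a lower bound in $\mb P_\eta$. Hence $\mb P_\eta$ is $\lambda$-strategically closed.
\item If $\xi\leq\eta$, $p\in\mb P_\eta$, $q\in\mb P_\xi$ and $q\leq p\uhr\xi$, then there is $r\leq p$ in $\mb P_\eta$ with $r\uhr\xi=q$. Hence $\mb P_\xi$ is a complete suborder of $\mb P_\eta$.
\item The determined conditions are dense in $\mb P_\eta$.
\end{enumerate}
\end{tclaim}

\begin{proof}
We use the following test. Let $r$ be a precondition with $s^r\subseteq\eta$. Suppose that for each $\xi\in s^r$ and each $c^r_\xi$-monochromatic cycle $C$ of $A^r$ there is $p\in\mb P_\eta$ with $r\leq p$, $\xi\in s^p$ and $C\subseteq A^p$. Then $r\in\mb P_\eta$. Indeed, $(*)_\xi$ follows by induction on $\xi\in s^r$, because $r\uhr\xi\leq p\uhr\xi$.

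For (a), add $x$ as an isolated vertex if it is missing, with arbitrary colours. If $\xi$ is missing, add a proper monotone colouring at coordinate $\xi$. The test applies to the result.

For (b), the union is a precondition extending all terms, and the test applies because cycles are finite. The strategy is to repeat the opponent's last move at successor stages and to take unions at limits.

For (c), start from $q$. For each $\zeta\in s^p\setm\xi$, use $A^q\leq A^p$ to extend $c^p_\zeta$ to a monotone colouring of $A^q$ without new monochromatic edges. The resulting precondition $r$ passes the test, with $q$ as the witness below $\xi$ and $p$ as the witness from $\xi$ on.

For (d), note that (c) lets us extend any condition so that its restriction to a given $\xi$ decides the direction of a given edge in $\dot T_\xi$. By (b), any $p_n$ has an extension $p_{n+1}$ which does this for all pairs in $s^{p_n}\times E(A^{p_n})$. The union of such a sequence $(p_n)_{n<\oo}$ is determined.
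\end{proof}

\begin{tclaim}\label{edge}
Let $d:\Omega\to\lambda$, and for each $x\in\Omega$ let $p_x\in\mb P_\eta$ be determined with $x\in V(A^{p_x})$. Then there are $u\sqsubset v$ with $d(u)=d(v)$ and a common extension $r\in\mb P_\eta$ of $p_u$ and $p_v$ with $uv\in E(A^r)$.
\end{tclaim}

\begin{proof}
Fix an injection $\iota:\bigcup_x s^{p_x}\to\lambda^+$. Let $O_x\in[\lambda^+]^{<\lambda}$ consist of $\iota[s^{p_x}]$ and the endpoints of all vertices of $A^{p_x}$. Transfer the following data along the increasing bijection from $O_x$ to its order type: the vertex $x$, the graph $A^{p_x}$, the set $\iota[s^{p_x}]$, and the map $\iota(\xi)\mapsto(c^{p_x}_\xi,D^{p_x}_\xi)$. The result, together with the order type and $d(x)$, is the \emph{type} of $x$. There are at most $\lambda^{<\lambda}=\lambda$ types.

We press down twice on $S=\{a<\lambda^+:\cf(a)=\lambda\}$, using that each ordinal below $\lambda^+$ has at most $\lambda$ subsets of size less than $\lambda$. First, for each $a\in S$ there is a stationary $S_a\subseteq S\setm(a+1)$ such that the set $O^a=O_{(a,b)}\cap b$ and the type $t_a$ of $(a,b)$ do not depend on $b\in S_a$. Second, there is a stationary $S'\subseteq S$ such that $O=O^a\cap a$ and $t_a$ do not depend on $a\in S'$.

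Choose $a<a'$ in $S'$ with $O^a\subseteq a'$. Then choose $b'\in S_{a'}$, and finally $b\in S_a$ with $O_{(a',b')}\subseteq b$. Put $u=(a',b')$ and $v=(a,b)$. These vertices have the same type, $u\sqsubset v$, and
$$O\subseteq a,\qquad O\subseteq O_u\subseteq O\cup[a',b),\qquad O\subseteq O_v\subseteq O\cup[a,a')\cup[b,\lambda^+).$$
So $O=O_u\cap O_v$ is an initial segment of both sets, and the increasing bijection $O_u\to O_v$ fixes it pointwise. This bijection induces an isomorphism $\psi:A^{p_u}\to A^{p_v}$ which respects $\sqsubset$ and sends $u$ to $v$.

The set $R$ of common vertices consists of the vertices of $A^{p_u}$ with both endpoints in $O$. It is fixed pointwise by $\psi$, and it is downward closed in $V(A^{p_u})$ because $O$ is an initial segment of $O_u$. A vertex $x\sqsubseteq u$ has both endpoints at least $a'$, so $x\notin R$. Thus Lemma \ref{twins} applies. Let $A^r$ be the graph it provides, and let $s^r=s^{p_u}\cup s^{p_v}$.

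If $\xi$ belongs to just one of the two supports, extend the given colouring monotonically to $A^r$ without new monochromatic edges. If $\xi$ belongs to both, then $\iota(\xi)\in O$. In this case $\psi$ carries $c^{p_u}_\xi$ to $c^{p_v}_\xi$ and $D^{p_u}_\xi$ to $D^{p_v}_\xi$, and we let $c^r_\xi=c^{p_u}_\xi\cup c^{p_v}_\xi$. This is a monotone colouring of $A^r$, since $u$ and $v$ get the same colour.

Now $r$ is a precondition extending $p_u$ and $p_v$. We check $(*)_\xi$ by induction on $\xi\in s^r$. The inductive hypothesis gives $r\uhr\xi\in\mb P_\xi$, and this condition extends $p_u\uhr\xi$ and $p_v\uhr\xi$. If $\xi$ is in just one support, there are no new monochromatic cycles. If $\xi$ is in both, then $r\uhr\xi$ forces that $\dot T_\xi$ includes $D^{p_u}_\xi$ and $D^{p_v}_\xi$. Lemma \ref{fold}, applied to each colour class, shows that no monochromatic cycle is directed, whichever direction $uv$ receives.
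\end{proof}

It follows that each $\mb P_\eta$ is $\lambda^+$-cc. Indeed, given $\lambda^+$ conditions, index them by $\Omega$, extend the one with index $x$ to a determined $p_x$ containing $x$, and apply Claim \ref{edge}. In particular, $\mb P_\Theta$ preserves cardinals.

We have $|\mb P_\eta|\leq\Theta=\Theta^{\lambda^+}$ and $\cf(\Theta)>\lambda^+$. By the chain condition, each $\mb P_\eta$ has at most $\Theta$ nice names for subsets of $\Omega^2$, and every such $\mb P_\Theta$-name is a $\mb P_\eta$-name for some $\eta<\Theta$. By Claim \ref{basic}(c) and the usual bookkeeping, we can choose the names $\dot T_\xi$ so that every tournament on $\Omega$ in the final extension is the value of one of them.

Let $\mc G\subseteq\mb P_\Theta$ be generic and $G=\bigcup\{A^p:p\in\mc G\}$. An orientation of $G$ extends to a tournament on $\Omega$, say the value of $\dot T_\xi$. The union of the colourings $c^p_\xi$ with $p\in\mc G$ and $\xi\in s^p$ is a map $\Omega\to\oo\times\oo$. By $(*)_\xi$ it has no monochromatic directed cycle in this orientation. So $\dchr G\leq\oo$.

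Suppose that some $p$ forces $\dot d:\Omega\to\lambda$ to be a proper colouring of $G$. For each $x\in\Omega$ choose a determined $p_x\leq p$ which contains $x$ and forces a value $d(x)$ for $\dot d(x)$. Claim \ref{edge} gives an extension of $p$ which forces a monochromatic edge, a contradiction. Hence $\chr G=\lambda^+$, and $\dchr G=\oo$ by Theorem \ref{zfc}.
\end{proof}

Starting from CH and taking $\lambda=\omg$, we answer \cite[Problem 6.12]{soukup}.

\begin{cor}\label{CH}
It is consistent that CH holds and there is a graph $G$ of size and chromatic number $\oo_2=(2^\oo)^+$ with $\dchr G=\oo$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Work over $L$. We define an iteration $(\mb R_\alpha,\dot{\mb Q}_\alpha)$ along the ordinals, with inverse limits at all limit ordinals, together with cardinals $\lambda_\alpha$. Given $\mb R_\alpha$, let $\nu$ be the least infinite cardinal which is at least $|\mb R_\alpha|$ and at least $\lambda_\beta^+$ for all $\beta<\alpha$. Put $\lambda_\alpha=\nu^+$. By GCH and a count of nice names, $\mb R_\alpha$ forces that $\lambda_\alpha$ is a cardinal with $\lambda_\alpha^{<\lambda_\alpha}=\lambda_\alpha$. Let $\dot{\mb Q}_\alpha$ be the $<_L$-least name for a poset as in Theorem \ref{neg} at $\lambda_\alpha$. Force with the union of the $\mb R_\alpha$.

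Strategic closure is preserved by iterations with full support, so the part of the iteration from any stage $\alpha$ on is $\lambda_\alpha$-strategically closed \cite{cummings}. The $\lambda_\alpha$ are unbounded. Hence the extension satisfies ZFC, by the standard argument for class iterations with increasingly closed tails (see \cite[Chapter 2]{friedman}).

Let $G_\alpha$ be the graph added at stage $\alpha$. Since $\lambda_{\alpha+1}>\lambda_\alpha^+$, later stages add no sequences of ordinals of length $\lambda_\alpha^+$. So they preserve this cardinal and add neither orientations nor colourings of $G_\alpha$. In the final model, $\chr{G_\alpha}=\lambda_\alpha^+$ and $\dchr{G_\alpha}=\oo$ for every $\alpha$.
\end{proof}

Soukup noted that $\dchr G>\oo$ implies the conclusion of the following observation, and left the converse open \cite[Section 5]{soukup}. The graph of Corollary \ref{CH} shows that the converse can fail.

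\begin{obs}\label{two}
If $2^\oo<\chr G\leq 2^{2^\oo}$, then the edges of $G$ have a $2$-colouring such that every countable partition of the vertices has a class spanning both colours.
\end{obs}

\begin{proof}
Take a proper colouring $d$ of $G$ whose values are subsets of the Cantor set $\{0,1\}^\oo$. For each edge $e=uv$ pick $t_e\in d(u)\triangle d(v)$. Suppose that, for every $n<\oo$, the colouring $e\mapsto t_e(n)$ is constant inside each class of some countable partition. The common refinement of these partitions has at most $2^\oo$ classes. Inside each of them $t_e$ is constant, so each induces a bipartite graph. Thus $\chr G\leq2^\oo$, a contradiction.
\end{proof}

\section{Open problems}

The poset of Theorem \ref{neg} adds many subsets of $\lambda$, and the proof of Theorem \ref{diamond} uses much more of $L$ than its cardinal arithmetic.

\begin{quest}
Does GCH imply a positive answer to Problem \ref{mainprob}?
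\end{quest}

If there is a measurable cardinal, then the conclusion of Corollary \ref{split} fails, and so does that of Theorem \ref{diamond}. The applications, however, involve only ideals that come from graphs.

\begin{quest}
Is it consistent with a measurable cardinal, or with a supercompact cardinal, that $\dchr G=\chr G$ for every uncountably chromatic graph $G$?
\end{quest}

Finally, Observation \ref{two} suggests that for edge colourings there may be a ZFC theorem of the kind that Theorem \ref{main}(3) rules out for orientations.

\begin{quest}
Can the upper bound on $\chr G$ be removed from Observation \ref{two} in ZFC?
\end{quest}

\end{document}
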